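# Envy-Free Seat Arrangement: One Reduction for Binary and Strict Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

Envy-Free Arrangement asks whether $n$ agents with additive preferences can be placed on an $n$-vertex seat graph so that nobody wants another agent's seat. A theorem of Ceylan, Chen, and Roy (2023) says that the problem is NP-hard, and W[1]-hard with respect to the number $k$ of non-isolated seats, for binary as well as for strict preferences. This holds whether those seats form a matching, disjoint stars, a path, a cycle, or a clique. We give a short proof that covers all ten cases with one construction and one arrangement. The strict preferences are a small perturbation of the binary ones, and the same argument verifies both. We also give a short proof of the complementary result that, for non-negative or symmetric preferences, the problem is fixed-parameter tractable with respect to $k$ and the out-degree of the preference graph together.

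## 1 Introduction

People who are given desks in an office or chairs at a table care about who sits beside them. In the model of Bodlaender et al. (2020), the seats are the vertices of a graph, each agent assigns a value to every other agent, and an agent's utility is the total value of his neighbors. Envy-Free Arrangement (EFA) asks for an arrangement in which nobody gains by trading seats with someone else.

For example, let four agents sit in a row in the order $u,x,y,w$. If both $x$ and $y$ prefer $u$ to $w$, then $y$ envies $x$, however much the two like each other: a trade keeps them together and gives $y$ the better second neighbor. Thus breaking ties, even slightly, can destroy envy-freeness. This is the obstacle in passing from *binary* preferences, with values in $\{0,1\}$, to *strict* preferences, which have no ties.

Ceylan, Chen, and Roy (2023) classify the complexity of seat arrangement by the shape of the seat graph, by the type of preferences, and by two parameters. These are the number $k$ of non-isolated seats and the largest number $\Delta^+$ of non-zero values assigned by one agent. The result singled out in their abstract, which corrected an earlier claim of Bodlaender et al., is the hardness of EFA for strict preferences on disjoint edges and isolated vertices. It is one case of their theorem for five graph classes and two preference types, stated below as Theorem 1.

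Their proof of this theorem uses separate gadgets for binary and for strict preferences, and adjusts the strict values to the graph class. It verifies the case of binary preferences on matchings and treats the other cases by analogy.

**Our contributions.**

1. Our main contribution is a simpler and complete proof of Theorem 1. There is a single gadget, a row of agents in which consecutive agents like each other. There is a single formula for the preferences, independent of the graph class, which is binary for $\varepsilon=0$ and strict for $\varepsilon=n^{-2}$. The proof also repairs the strict case on paths and cycles (Remark 1).
2. After changing one number, the same proof shows NP-hardness for binary preferences with $\Delta^+=3$ (Theorem 2). This previously had its own reduction.
3. We give one short deterministic algorithm for the parameter $k+\Delta^+$ under non-negative or symmetric preferences (Theorem 3). The original proof treats the two cases separately. It uses random separation, color-coding, dynamic programming, and a reduction to induced subgraph isomorphism. Ours needs only an exchange argument.

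All three statements are due to Ceylan et al. (2023, Section 5). The only outside result we use is the hardness of Clique.

**Paper outline.** Section 2 fixes the notation. Section 3 treats the parameters $k$, $\Delta^+$, and $k+\Delta^+$, in this order. Section 4 concludes.

**Related work.** From Ceylan et al. we keep the idea of representing a vertex by a long all-or-nothing chain of agents and then counting seats. The count also appears in the reduction from Clique to the Implications problem of Marx (2005); see Künnemann and Marx (2020, Theorem 6.1). What we add is the design that makes all cases hold at once. Edges are represented by the same gadget as vertices, gadgets are linked only from inner agents, and one rule breaks all ties. Theorem 3 rests on the standard locality of bounded-degree graphs, which is also behind the results of Seese (1996) and Cai, Chan, and Chan (2006).

Other NP-hardness proofs for EFA concern binary preferences on a single path or cycle (Berriaud, Constantinescu, and Wattenhofer 2023), grids (Kawase and Miyazaki 2024), and strict symmetric preferences on unions of cycles and stars (Rodríguez 2024). These results do not concern the parameter $k$.

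## 2 Preliminaries

Write $[t]=\{1,\dots,t\}$. An instance has a set $P$ of $n$ agents, a value $\mathsf{sat}_p(q)$ for every ordered pair of distinct agents, and an $n$-vertex *seat graph* $G$. For $X\subseteq P\setminus\{p\}$, let $\mathsf{sat}_p(X)=\sum_{q\in X}\mathsf{sat}_p(q)$.

An *arrangement* is a bijection from $P$ to $V(G)$. The *utility* of $p$ is $\mathsf{sat}_p(X)$, where $X$ is the set of agents on the seats adjacent to his. An agent is *isolated* if his seat is. Agent $p$ *envies* $q$ if swapping their seats strictly raises the utility of $p$. EFA asks whether some arrangement is *envy-free*, meaning that no agent envies another.

Preferences are

- *binary* if all values lie in $\{0,1\}$;
- *non-negative* if no value is negative;
- *symmetric* if always $\mathsf{sat}_p(q)=\mathsf{sat}_q(p)$;
- *strict* if every function $\mathsf{sat}_p$ is injective.

The *preference graph* has an arc $(p,q)$ whenever $\mathsf{sat}_p(q)\neq0$, and $\Delta^+$ is its maximum out-degree. The non-isolated seats are named $1,\dots,k$. We call $G$ a *matching-*, *stars-*, *path-*, *cycle-*, or *clique-graph* if these seats induce disjoint edges, disjoint stars, one path, one cycle, or a complete graph, respectively.

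Clique asks whether a graph $\hat G$ has $h$ pairwise adjacent vertices. It is NP-hard (Karp 1972) and W[1]-hard with respect to $h$ (Downey and Fellows 1995). A problem is *FPT* with respect to a parameter $\kappa$ if it can be solved in time $f(\kappa)$ times a polynomial in the input size, for a computable function $f$.

## 3 Envy-Free Arrangement

We begin with a slight extension of an observation of Ceylan et al.

**Observation 1.** *Let $p\neq q$ be agents such that $\mathsf{sat}_p(X)>0$ whenever $q\in X$. If $q$ is non-isolated in an envy-free arrangement, then so is $p$.*

*Proof.* Otherwise $p$ has utility $0$, and swapping with a neighbor of $q$ gives him positive utility. ∎

We can now prove the main theorem.

**Theorem 1.** *On each of the classes of matching-, stars-, path-, cycle-, and clique-graphs, EFA is NP-hard and W[1]-hard with respect to $k$. This holds for binary preferences and also for strict preferences.*

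*Proof.* Matching-graphs are stars-graphs, so four classes remain. Let $(\hat G,h)$ be an instance of Clique. We may assume that $h\ge2$ and that $\hat G$ has at least $h$ vertices and $\binom h2$ edges. Put $t=h^2$.

**Agents.** A *block* is a row of agents. Create a block $B_v$ of $4t$ agents for every vertex $v$, and a block $B_e$ of $4$ agents for every edge $e$. Let $n$ be the total number of agents. The first and last agents of a block are its *ends*, and the others are *inner*. Cut each block into consecutive pairs, and call the two agents of a pair *partners*.

Consecutive agents of a block *like* each other. In addition, for every edge $e$ and each endpoint $v$ of $e$, one inner agent of $B_v$ likes the first agent of $B_e$. Nobody likes anyone else. In particular, an end likes only his partner.

**Preferences.** Each agent $p$ ranks the others in the following order, with arbitrary order inside each group:

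1. his partner;
2. the other agent next to him in his block, if there is one;
3. the agents outside his block;
4. the rest of his block.

Let $r_p(q)\in[n-1]$ be the position of $q$ in this ranking. For $\varepsilon\in\{0,n^{-2}\}$, set

$$
\mathsf{sat}_p(q)=\begin{cases}1-\varepsilon\, r_p(q)&\text{if $p$ likes $q$,}\\ \phantom{1}-\varepsilon\, r_p(q)&\text{otherwise.}\end{cases}
$$

These preferences are binary for $\varepsilon=0$ and strict for $\varepsilon=n^{-2}$. In both cases $\varepsilon\sum_q r_p(q)<1$, so

$$
\mathsf{sat}_p(X)>0\iff p\text{ likes some agent in }X. \tag{1}
$$

**Seat graph.** Let $k=4\bigl(ht+\binom h2\bigr)$, which is at most $n$. The seats $1,\dots,k$ form a clique, a path or a cycle in this order, or the matching with edges $\{2i-1,2i\}$. The other $n-k$ seats are isolated.

The construction takes polynomial time, and $k$ depends only on $h$. We show that $\hat G$ has a clique of size $h$ if and only if there is an envy-free arrangement.

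**"Only if."** Take the blocks of the vertices and edges of a clique of size $h$. They contain exactly $k$ agents. Put them on the seats $1,\dots,k$, one block after another and each in its own order, and isolate everybody else.

An isolated agent likes only isolated agents, because every seated edge block comes with the blocks of both endpoints. By (1), he envies nobody.

A non-isolated agent $p$ sits next to his partner, since all blocks have even length. By (1), his utility is positive. In a clique-graph, a swap either isolates him or leaves his set of neighbors unchanged. In a matching-graph, he already has a neighbor of maximum value. On a path or cycle, an inner agent sits between two agents of highest value to him, and both values are positive. In all these cases $p$ envies nobody.

This leaves an end $p$ on a path or cycle. Reading his block from his side, let it begin with $p,a,b,c$. Since $p$ likes only $a$, by (1) he can gain only from a swap that keeps him next to $a$. There are two such swaps:

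- swapping with $a$ gives him the neighbors $a$ and $b$;
- swapping with $b$ gives him the neighbors $a$ and $c$.

At present his neighbors are $a$ and at most one agent from another block. But $p$ likes neither $b$ nor $c$, and ranks both below all agents of other blocks. So neither is worth more to him than $0$, or than his present second neighbor. Hence $p$ envies nobody.

**"If."** Take an envy-free arrangement. By (1) and Observation 1, whoever likes a non-isolated agent is non-isolated. So the non-isolated agents form a union of whole blocks, and with $B_e$ this union contains the blocks of both endpoints of $e$. These blocks therefore describe a subgraph of $\hat G$, say with $x$ vertices and $y$ edges. Counting seats gives

$$
xt+y=ht+\tbinom h2 .
$$

Since $t>\binom h2$, we get $x\le h$, and hence $y\ge\binom h2$. A graph with at most $h$ vertices and at least $\binom h2$ edges is a clique of size $h$. ∎

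Multiplying by $n^2$ turns the strict values into integers of absolute value below $n^2$, so the hardness does not depend on large numbers.

**Remark 1.** The strict construction of Ceylan et al. represents an edge by two agents who agree on the value of every third agent, and these values are negative and distinct. If the two sit side by side on the path or cycle, one envies the other, as in the example of Section 1. So, as written, that construction needs a repair for these two classes. In a block of four, every other seat next to an end's partner has a second neighbor from the same block, and the ranking makes that seat unattractive.

Next we consider the parameter $\Delta^+$.

**Theorem 2.** *On each of the five classes, EFA is NP-hard for binary preferences with $\Delta^+=3$.*

*Proof.* The equivalence above used only that $t>\binom h2$. Take $\varepsilon=0$ and $t=|V(\hat G)|^2$. Now $B_v$ has enough inner agents to use a different one for each edge at $v$. Then nobody likes more than three agents. ∎

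Finally we combine the two parameters. The idea is that a solution falls into small independent pieces, and that only a bounded number of candidates is needed for each piece.

**Theorem 3.** *On arbitrary seat graphs, EFA is FPT with respect to $k+\Delta^+$ if the preferences are non-negative or symmetric.*

*Proof.* The case $k=0$ is trivial, and if $n=k$ we try all arrangements. So let $0<k<n$.

Call an agent *eligible* if his in-degree in the preference graph is at most $k+\Delta^+$. In an envy-free arrangement, all non-isolated agents are eligible. For symmetric preferences this is because in-degrees equal out-degrees. For non-negative preferences, Observation 1 shows that all in-neighbors of a non-isolated agent are non-isolated.

Say that an agent *sees* himself and his out-neighbors. Define a graph $A$ on the eligible agents by joining two of them if some agent, eligible or not, sees both. Its degrees are at most $D=(k+\Delta^++1)\Delta^+$.

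**Splitting into pieces.** A *seating* is an injective map from a set of eligible agents to $[k]$. All other agents are regarded as isolated, and unused seats are empty and contribute $0$. A seating is *good* if no agent gains by moving to an isolated seat, or to a seat in $[k]$ whose occupant, if any, takes his old place. We are looking for a good seating that fills $[k]$.

Whether an agent can gain depends only on where the agents he sees are placed, and he cannot gain if none of them is seated. Moreover, the seated agents he sees all lie in one component of the subgraph of $A$ induced by the seated agents. Hence a seating is good if and only if its restriction to each of these components is good.

Call a good seating a *piece* if its agents form a non-empty connected set in $A$. Two pieces *touch* if they share an agent or an edge of $A$ joins them. Thus the answer is yes exactly if there are pairwise non-touching pieces whose seat sets partition $[k]$. Call such a family a *solution*.

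**Keeping few pieces.** A connected set of at most $k$ agents can be traced from any of its members by a walk of $2k$ steps, with pauses allowed. So each agent lies in at most $M=k!\,(D+1)^{2k}$ pieces, and all pieces can be listed in FPT time. Each piece touches at most $\Gamma=k(D+1)M$ pieces.

For every $S\subseteq[k]$, keep $k\Gamma$ pieces with seat set $S$, or all of them if there are fewer. Suppose that a solution uses a discarded piece with seat set $S$. Its other pieces touch at most $(k-1)\Gamma$ pieces in total, so some kept piece with seat set $S$ touches none of them and can replace the discarded one. Repeating this gives a solution made of kept pieces. At most $2^kk\Gamma$ pieces are kept, so we can try all families of them. ∎

**Remark 2.** The same argument reproves the result of Ceylan et al. that, for symmetric preferences, maximizing the sum of utilities is FPT with respect to $k+\Delta^+$. Drop the requirement that pieces be good. The sum of utilities is additive over non-touching pieces. If for each $S$ we keep $k\Gamma$ pieces with the largest sums, no replacement lowers the total.

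## 4 Conclusion

One reduction shows that EFA is hard for binary and for strict preferences on all five seat graph classes, and a short exchange argument gives the algorithm for $k+\Delta^+$. We have not revisited the other results of Ceylan et al. It would be interesting to know whether a single gadget can also unify their hardness proofs for exchange stability, where only mutual envy is forbidden.
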